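\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\minmc}{\textsc{Minimum Matching Cut}}

\title{Finding (Minimum) Matching Cuts in Graphs\\ without an Induced Linear Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \mc{} asks whether a graph has an edge cut whose edges are pairwise disjoint, and \minmc{} asks for a smallest such cut. We determine the complexity of both problems on $P_r$-free graphs for every $r$. \minmc{} is polynomial-time solvable for $r\le 10$ and \NP-hard for $r\ge 11$. \mc{} is polynomial-time solvable for $r\le 12$ and \NP-complete for $r\ge 13$. Previously, algorithms were known for $r\le 8$, and \mc{} was known to be hard for $r\ge 14$. More generally, we obtain complete dichotomies for both problems on $H$-free graphs, where $H$ is any disjoint union of paths.
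\end{abstract}

\section{Introduction}

Split the vertices of a connected graph into two non-empty sets. If no two of the edges between the sets share an endvertex, these edges form a \emph{matching cut}. The notion is due to Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} proved that \mc, the problem of deciding whether a matching cut exists, is \NP-complete. In \minmc~\cite{LLPR24} we want a matching cut with as few edges as possible. An algorithm for the second problem also solves the first.

Much of the work on these problems concerns $H$-free graphs. Both are hard unless every connected component of $H$ is a path or a subdivided claw~\cite{Ch84,FLPR25}, and paths have received the most attention. \mc{} was solved in polynomial time for $P_4$-free graphs by Bonsma~\cite{Bo09}, for $P_5$-free graphs by Feghali~\cite{Fe23}, and for $P_6$-free graphs by Lucke, Paulusma and Ries~\cite{LPR22}. Feghali also showed that it is \NP-complete for $P_r$-free graphs when $r$ is large enough. Hardness was later established for $(3P_5,P_{15})$-free graphs~\cite{LPR23} and, by Le and Le~\cite{LL23}, for $(3P_6,2P_7,P_{14})$-free graphs.

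The work closest to ours is that of Lucke, Marchand and Olbrich~\cite{LMO}. They solve \minmc{} in polynomial time for $P_8$-free, $(P_4+P_6)$-free and $S_{1,1,3}$-free graphs. They also prove it \NP-hard for $3P_3$-free graphs, and hence for $P_{11}$-free graphs. They ask about the remaining paths: $r\in\{9,10\}$ for \minmc{} and $9\le r\le 13$ for \mc.

We answer both questions. In fact, we settle both problems for every \emph{linear forest} $H$, that is, every disjoint union of paths; see Table~\ref{tab}. We solve \minmc{} for $P_{10}$-free and $2P_6$-free graphs, and \mc{} for $P_{12}$-free and $(P_6+P_8)$-free graphs (Theorem~\ref{t-poly}). We then show that \mc{} is \NP-complete for $P_{13}$-free, $3P_4$-free and $(P_4+P_9)$-free graphs (Theorem~\ref{t-hard}). Together with known results, this covers all linear forests (Theorems~\ref{t-dich-min} and~\ref{t-dich-mc}).

\begin{table}[ht]
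\centering
\begin{tabular}{|l|c|c|}
\hline
 & \mc & \minmc\\ \hline
\textsf{P}, previously & $sP_3+P_8$, \ $sP_3+P_4+P_6$ & $sP_2+P_8$, \ $sP_2+P_4+P_6$\\
\textsf{P}, now & $\bm{sP_3+P_{12}}$, \ $\bm{sP_3+P_6+P_8}$ & $\bm{sP_2+P_{10}}$, \ $\bm{sP_2+2P_6}$\\ \hline
\NP-hard, previously & $P_{14}$, \ $3P_5$, \ $2P_7$ & $3P_3$\\
\NP-hard, now & $\bm{P_{13}}$, \ $\bm{3P_4}$, \ $\bm{P_4+P_9}$, \ $2P_7$ & $3P_3$\\ \hline
\end{tabular}
\caption{The two problems on $H$-free graphs for linear forests $H$. Bold entries are new. The earlier results are from~\cite{LL23,LMO,LPR22,LPR23}.}\label{tab}
\end{table}

The algorithm of~\cite{LMO} for $P_8$-free graphs uses two nested dominating sets. We proceed differently. As long as some part of the graph whose sides are undecided is too complicated, we guess the solution around a small piece of it. If this went on for many rounds, Ramsey's theorem would give many identical pieces, which we can join into an induced copy of $H$. So a constant number of guesses is enough. What remains is a weighted matching problem or an instance of 2-SAT.

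\section{Preliminaries}

Graphs are finite and simple. The input graph $G$ is connected and has $n$ vertices. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. The path on $r$ vertices is $P_r$, disjoint union is denoted by $+$, and $sH$ consists of $s$ disjoint copies of $H$. We write $H\subseteq_i G$ if $G$ contains $H$ as an induced subgraph. Otherwise $G$ is \emph{$H$-free}. We use the following results.

\begin{theorem}[\cite{HP10}]\label{t-dom}
A connected $P_6$-free graph with at least two vertices has a dominating induced $6$-cycle or a dominating (not necessarily induced) complete bipartite subgraph. One of these can be found in polynomial time.
\end{theorem}

\begin{theorem}[\cite{LMO,LPR22}]\label{t-add}
If \minmc{} is polynomial-time solvable for $H$-free graphs, the same holds for $(H+P_2)$-free graphs. If \mc{} is polynomial-time solvable for $H$-free graphs, the same holds for $(H+P_3)$-free graphs.
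\end{theorem}

\begin{theorem}[\cite{LMO}]\label{t-3p3}
\minmc{} is \NP-hard for $3P_3$-free graphs.
\end{theorem}

A \emph{colouring} makes every vertex red or blue. It is \emph{valid} if each vertex has at most one neighbour of the other colour, and its \emph{value} is the number of bichromatic edges. We allow colourings that use only one colour. The following facts are standard.

\begin{observation}\label{o-basic}
The matching cuts of $G$ are the sets of bichromatic edges of the valid colourings that use both colours. Triangles and subgraphs $K_{2,3}$ are monochromatic in a valid colouring. In the colouring of a minimum matching cut, both colour classes are connected.
\end{observation}

For the last statement, note that otherwise we could recolour one connected component of a colour class and decrease the value.

In a partial colouring, a coloured vertex is \emph{saturated} if it has a coloured neighbour of the other colour. To \emph{propagate} means to apply the following rules, taken from~\cite{LL19,LMO}, to uncoloured vertices $v$ for as long as possible.
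\begin{description}
\item[R1] If $v$ has two neighbours of some colour, or a saturated neighbour of that colour, give $v$ this colour.
\item[R2] If $v$ lies in a triangle with a coloured vertex, give $v$ the colour of that vertex.
\end{description}
We discard a partial colouring if some coloured vertex has two coloured neighbours of the other colour. If a partial colouring agrees with a valid colouring, it still does after propagation. Connected colour classes stay connected.

A partial colouring is \emph{closed} if neither rule applies. A \emph{region} is then a connected component $K$ of the subgraph induced by the uncoloured vertices. The vertices of $N(K)$ are its \emph{ports}. A port adjacent to $v\in K$ is also called a port of $v$. We use three properties of closed partial colourings throughout.
\begin{description}
\item[F1] An uncoloured vertex has at most one red port and at most one blue port.
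\item[F2] A port has no coloured neighbour of the other colour.
\item[F3] No triangle contains both a coloured and an uncoloured vertex.
\end{description}

Let $Y$ be a union of regions. A colouring of $Y$ is \emph{admissible} if, together with the colours of the ports, it is a valid colouring of $G[N[Y]]$. It \emph{uses} a port if that port has a neighbour of the other colour in $Y$. A set of ports is \emph{blocking} if every admissible colouring uses at least one of them.

A region is \emph{two-sided} if it has ports of both colours. Any other region can be given the colour of its ports, which uses no port and creates no bichromatic edge. This is rule R4 of~\cite{LMO}.

\begin{lemma}\label{l-p6}
Given a partial colouring of a $P_6$-free graph, we can in polynomial time find a valid extension of minimum value or decide that none exists.
\end{lemma}

\begin{proof}
We may assume that the graph is connected and has at least two vertices. Let $\Delta$ be the dominating subgraph from Theorem~\ref{t-dom}. If $\Delta$ has at most six vertices, there are $O(n^6)$ valid colourings and we try them all.

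Otherwise $\Delta$ is complete bipartite. In a valid colouring it is either monochromatic, or a star in which exactly one leaf differs from the centre. We branch over these $O(n)$ options and propagate. Say that red is the majority colour on $\Delta$.

Suppose that an uncoloured vertex $x$ has a blue port $b$ and an uncoloured neighbour $x'$. By F2, $\Delta$ is a star and $b$ is adjacent to its blue leaf $b'$. Let $c$ be the centre. By F1, some red leaf $c'$ is adjacent to neither $x$ nor $x'$. Since $b'$ and $c$ are saturated, F2 and F3 show that $x'\,x\,b\,b'\,c\,c'$ is an induced $P_6$, a contradiction.

So every two-sided region is a single vertex with two ports. It uses exactly one of them and contributes $1$ to the value. It remains to choose distinct ports for these regions. As in~\cite{LMO,LPR24}, this is a bipartite matching problem.
\end{proof}

We can forbid the use of a port by precolouring its neighbours. So if $G[N[Y]]$ is $P_6$-free, Lemma~\ref{l-p6} optimises over the admissible colourings of $Y$ that use no port from a prescribed set.

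We treat our two problems together. From now on,
\[
t=2 \text{ for \minmc}, \qquad t=3 \text{ for \mc},
\]
and $G$ is $H$-free, where $H=P_{2t+6}$ or $H=P_6+P_{2t+2}$. In particular, $G$ is $P_{15}$-free.

Let $K$ be a region. For $k\ge2$, a \emph{$k$-leg} of a port $p$ is an induced path $p\,v_1\dots v_k$ with $v_1,\dots,v_{k-1}\in K$, where $v_k$ is either in $K$ or a port whose colour differs from that of $p$. The leg is \emph{inner} if $v_k\in K$. An \emph{$m$-bridge} is an induced path from a red port to a blue port that has $m$ internal vertices, all in $K$. If $|K|\ge 2$, then every port has an inner $2$-leg by F3. A port is \emph{shallow} if it has no inner $3$-leg. The definitions and F3 give the following.

\begin{observation}\label{o-shallow}
Let $\beta$ be a shallow port and $Y=N(\beta)\cap K$. Then $Y$ is independent. If $y\in Y$ has a neighbour in a connected component of $K-Y$, then $y$ is adjacent to all of that component. If a port $r$ of the other colour has a neighbour $l\in K\setminus Y$, then there is a $2$-bridge $\beta\,y\,l\,r$.
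\end{observation}

For $t=2$, a two-sided region is \emph{easy} if only one of its vertices has a port. For $t=3$, a two-sided region $K$ is \emph{easy} if one of the following holds.
\begin{description}
\item[E1] There is a shallow port $\beta$ such that no port of the other colour with a neighbour in $K\setminus N(\beta)$ has a $4$-leg.
\item[E2] There are ports $\rho,\beta$ of different colours such that neither has a $4$-leg and every bridge between them is a $1$-bridge.
\end{description}
A two-sided region that is not easy is \emph{bad}. These properties can be tested in polynomial time. A bad region has at least two vertices. Moreover, each of its ports has a $t$-leg; for a shallow port and $t=3$ this follows from Observation~\ref{o-shallow}, since E1 fails.

\begin{lemma}\label{l-easy}
Let $t=3$ and let $K$ be an easy region.
\begin{enumerate}
\item[(i)] In polynomial time we can find an admissible colouring of $K$ that uses no port from a given set, or decide that none exists.
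\item[(ii)] If the edges leaving $K$ do not form a matching, then every minimal blocking set has at most two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the port $\beta$ in E1 or E2 is blue. For (i), we try the $O(n)$ possible colourings of $N(\beta)\cap K$ and propagate in $G[N[K]]$. We show below that the remaining uncoloured vertices are independent. All conditions on them can then be written as a 2-SAT formula, as in~\cite{LL19}.

For (ii), suppose that a minimal blocking set $F$ contains distinct ports $p_1,p_2,p_3$. We choose $p_3$ red if possible. By minimality, for each $i$ there is an admissible colouring $\psi_i$ that uses $p_i$ and no other port of $F$.

\medskip\noindent\textbf{Case 1.} \emph{E2 holds.}\\
The set $U$ of common neighbours of $\rho$ and $\beta$ in $K$ is non-empty. There is no induced path $u\,w\,x\,x'$ with $u\in U$ and $w,x,x'\in K\setminus U$. Indeed, $w$ is adjacent to neither $\rho$ nor $\beta$ by F3. As these ports have no $4$-leg, each is adjacent to $x$ or $x'$, and this gives a $2$-bridge between them.

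Hence every vertex of $K$ is within distance $2$ of $U$. Further, an edge between two vertices at distance $2$ from $U$ forms a triangle with a neighbour of $U$. A vertex with ports of both colours is saturated once it is coloured, so it has the same colour as all its neighbours in $K$. This proves (i).

No two vertices of $U$ have the same colour in an admissible colouring. So the colour of a fixed vertex $u_0\in U$ determines the colours of $U$ and of its neighbours in $K$. Let $p\notin\{\rho,\beta\}$ be a port, say blue, with a neighbour $x$ at distance $2$ from $U$, and let $u\,w\,x$ be a shortest path from $U$. Since $\rho\,u\,w\,x\,p$ is not a $4$-leg, $x$ is adjacent to $\rho$. So $x$ has ports of both colours, and it has the colour of $w$ and $u$.

Thus the colour of $u_0$ decides whether a port outside $\{\rho,\beta\}$ is used. The set $\{\rho,\beta\}$ is blocking, so it is not contained in $F$, and two of $p_1,p_2,p_3$ lie outside it. Then $\psi_1,\psi_2,\psi_3$ give $u_0$ three different colours, which is impossible.

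\medskip\noindent\textbf{Case 2.} \emph{E1 holds.}\\
Let $Y=N(\beta)\cap K$. Every edge of $K-Y$ forms a triangle with a vertex of $Y$, which proves (i).

In an admissible colouring at most one vertex of $Y$ is red, and all its neighbours in $K$ are red. We call this vertex the \emph{state} of the colouring; the state is ``none'' if $Y$ is blue. A \emph{leaf} is a vertex of $K\setminus Y$ with only one neighbour in $K$. Any other vertex of $K\setminus Y$ has two neighbours in $Y$ or lies in a triangle with a vertex of $Y$. So it is red exactly when it is adjacent to the state.

A red leaf whose neighbour in $K$ is blue is \emph{switched}. It has no blue port. If it has no red port either, we can recolour it blue. So we assume that in each $\psi_i$ every switched leaf has a red port.

\smallskip\noindent\textbf{Case 2a.} $Y=\{y\}$.\\
If $y$ is red, then $K$ is red. If $y$ is blue, then $K$ is blue except for at most one switched leaf. So $y$ is blue in two of the colourings, say $\psi_1$ and $\psi_2$, and these differ only on switched leaves. Hence $p_2$ is the red port of a leaf $l_1$ switched in $\psi_1$, and $p_1$ is the red port of a leaf $l_2$ switched in $\psi_2$. Both leaves are red in $\psi_3$, so $\psi_3$ is entirely red.

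It follows that each blue port has only one neighbour in $K$. The same holds for red ports. Indeed, by $\psi_1$ and $\psi_2$, a red port with two neighbours would be adjacent to both $l_1$ and $l_2$, whereas $p_1\ne p_2$. The edges leaving $K$ do not form a matching, so some $x\in K$ has a red port and a blue port $b$. The colourings $\psi_1,\psi_2$ show that $x\notin\{y,l_1,l_2\}$. Now $p_2\,l_1\,y\,x\,b$ is a $4$-leg, contradicting E1.

\smallskip\noindent\textbf{Case 2b.} $|Y|\ge2$.\\
As $K$ is connected, every $y\in Y$ starts an induced path $y\,x\,y'$ in $K$ with $y'\in Y$. Suppose that a leaf $l$ adjacent to $y$ is switched in some $\psi_i$, and let $r$ be its red port. Then $x$ and $y'$ are blue. Since $r\,l\,y\,x\,y'$ is not a $4$-leg, $r$ is adjacent to $x$ or $y'$. So $r$ is used, and $l$ is red in every admissible colouring with the same state. Consequently $\psi_1,\psi_2,\psi_3$ have distinct states, since two of them with the same state would be equal.

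Suppose first that $r=p_3$ is red, and let $x\in K$ be a neighbour of $r$. In $\psi_1$ and $\psi_2$ the port $r$ is not used, so $x$ is red and not switched. Hence the states of $\psi_1$ and $\psi_2$ are vertices $y_1,y_2$, both adjacent to $x$. The edge $xy_2$ is bichromatic in $\psi_1$, and $xy_1$ is bichromatic in $\psi_2$. It follows that
\begin{itemize}
\item $y_1$ and $y_2$ have no red port, and $x$ has no blue port;
\item $x$ is the only common neighbour of $y_1$ and $y_2$ in $K$, and hence the only neighbour of $r$ in $K$;
\item $y_1$ and $y_2$ are the only neighbours of $x$ in $K$.
\end{itemize}
Let $z\ne x$ be a neighbour of $y_1$ in $K$. If $z$ had a blue port $v$, or a second neighbour $v\in Y$, then $r\,x\,y_1\,z\,v$ would be a $4$-leg. If $z$ had a red port $r'$, then $r'\,z\,y_1\,x\,y_2$ would be a $4$-leg. The same applies to $y_2$. So $Y=\{y_1,y_2\}$, and $r$ and $\beta$ are the only ports. This contradicts $|F|\ge3$.

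We are left with the case that all ports in $F$ are blue. Then colouring $K$ entirely blue is not admissible, so some red port $r$ has two neighbours in $K$. Each $\psi_i$ makes one of them red. As the states are distinct, they are not both in $Y$. So by E1, $r$ has no $4$-leg.

No $p_i$ equals $\beta$, since otherwise two states would be ``none''. Hence $p_i$ has a neighbour $u_i\in K\setminus Y$ that is red in $\psi_i$ and blue in the other two colourings. In $\psi_i$ all neighbours of $u_i$ in $K$ are red, so the state $y_i$ of $\psi_i$ is the only neighbour of $u_i$ in $Y$. Let $D_i$ consist of $y_i$ and the component of $K-Y$ containing $u_i$. The sets $D_i$ are disjoint, and $D_i$ is blue in $\psi_j$ for $j\ne i$. Therefore $r$ has neighbours in at most one of them. Say it has none in $D_1$.

A shortest path from $r$ through $K$ to $u_1$ ends with $x\,y_1\,u_1$ for some $x\in K$. Both $x$ and $u_1$ are red in $\psi_1$, so $p_1$ is not adjacent to $x$. This path, extended by $p_1$ if it has only four vertices, begins with a $4$-leg of $r$. This is a contradiction.
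\end{proof}

Bad regions, in contrast, provide pieces of long induced paths. Let $T$ be a set of ports. A \emph{$T$-frame} consists of a red port and a blue port in $T$, a $c$-leg of the first, an $a$-leg of the second, and an $m$-bridge between them, such that neither leg ends in $T$ and
\[
a,c\ge 2,\qquad c+a+\min\{m,2\}\ge 2t+2 .
\]
The three paths may overlap. For $m\ge t$, an $m$-bridge between two ports of $T$ gives a $T$-frame on its own, as it contains an inner $m$-leg of each of its ends.

\begin{lemma}\label{l-frame}
Let $K$ be a bad region that has an admissible colouring, and let $\rho$ be a red and $\beta$ a blue port. There is a set $W(\rho,\beta)\subseteq K$ of at most $30$ vertices with the following property. For every set $T$ of ports containing $\rho$ and $\beta$, some $T$-frame has all its uncoloured vertices in $W(\rho,\beta)$.
\end{lemma}

\begin{proof}
All paths below are chosen independently of $T$. We let $W(\rho,\beta)$ consist of their uncoloured vertices.

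Let $t=2$. We may assume that every bridge between $\rho$ and $\beta$ is a $1$-bridge; let $\rho\,u\,\beta$ be one. Each neighbour of $u$ in $K$ gives inner $2$-legs of both ports. So it suffices to find a $3$-leg of $\rho$ or $\beta$ that does not end in $T$.

Suppose that a neighbour $w\in K$ of $u$ has a port $p$, say red. Then $\beta\,u\,w\,p$ is such a leg if $p\notin T$, and it is a $2$-bridge between ports of $T$ otherwise. If no such $w$ exists, then, as $K$ is not easy, $K$ contains an induced path $u\,w\,x$. If $x$ were adjacent to both $\rho$ and $\beta$, an admissible colouring would give $u,w,x$ the same colour, and $\rho$ or $\beta$ would have two neighbours of the other colour. So $u\,w\,x$ gives an inner $3$-leg of $\rho$ or $\beta$.

Let $t=3$. A $4$-leg that starts and ends in $T$ is a $3$-bridge and gives a $T$-frame. So assume that none of the $4$-legs chosen below does this.

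Suppose that $\beta$ is shallow. Since E1 fails, there is a $2$-bridge $\beta\,y\,l\,r$ such that $r$ has a $4$-leg. If $r\in T$, we get a $T$-frame with $(c,a,m)=(4,2,2)$. Otherwise this bridge is a $3$-leg of $\beta$ that does not end in $T$. The same argument applies to $\rho$, and a port that is not shallow has an inner $3$-leg. So we may assume that both $\rho$ and $\beta$ have $3$-legs that do not end in $T$.

If some bridge between them has at least two internal vertices, we are done. Otherwise, since E2 fails, one of them has a $4$-leg, and $4+3+1=8$.
\end{proof}

\section{Polynomial-Time Results}

In this section we prove the following theorem.

\begin{theorem}\label{t-poly}
\minmc{} is polynomial-time solvable for $P_{10}$-free graphs and for $2P_6$-free graphs. \mc{} is polynomial-time solvable for $P_{12}$-free graphs and for $(P_6+P_8)$-free graphs.
\end{theorem}

For the analysis, suppose that $G$ has a matching cut, and let $\varphi$ be the colouring of a minimum one. We plan to join copies of a frame through one red and one blue connection. This can fail if the two connections are adjacent, and we first isolate the edges responsible for that.

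A bichromatic edge $hh'$ of $\varphi$ is \emph{heavy} if the following holds for every set $X$ of at most $15$ vertices with $h,h'\notin X$. Each of $h$ and $h'$ starts an induced path with $t+1$ further vertices, none of which lies in $N[X]\cup\{h,h'\}$. We call these $t+1$ vertices an \emph{arm avoiding $X$}.

\begin{lemma}\label{l-heavy}
There are at most two heavy edges.
\end{lemma}

\begin{proof}
Suppose that $h_ih_i'$ is heavy for $i=1,2,3$, with $h_i$ blue and $h_i'$ red.

Let $H=P_6+P_{2t+2}$. Choose two arms at $h_1'$ and then two arms at $h_2$. Each arm is chosen to avoid the earlier arms and the other one of $h_1',h_2$. As $h_1'$ and $h_2$ are non-adjacent, we get an induced $2P_{2t+3}$, which contains $H$.

Let $H=P_{2t+6}$. Among three vertices of a connected graph, at most one separates the other two. Both colour classes are connected. So, after renumbering, there is a red path from $h_1'$ to $h_2'$ not containing $h_3'$, and a blue path from $h_2$ to $h_3$ not containing $h_1$. The vertices of these two paths contain an induced path $Q$ from $h_1'$ to $h_3$. Its second vertex is red and its last but one vertex is blue, so $4\le|Q|\le 11$. Add an arm $A$ at $h_1'$ avoiding $Q-h_1'$, and then an arm at $h_3$ avoiding $(Q\cup A)-h_3$. The result is an induced path on at least $2t+6$ vertices, a contradiction.
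\end{proof}

Choose any bichromatic edge of $\varphi$ and call its ends the red and the blue \emph{root}. Let $D$ consist of the roots and the ends of the heavy edges, so $|D|\le6$. We begin with the partial colouring that $\varphi$ gives to $N[D]$. In it, all vertices of $D$ are saturated, so they are never ports.

A \emph{step} either colours one vertex, or colours all neighbours of one coloured vertex. In both cases it is followed by propagation. There are polynomially many possible steps.

To \emph{fix} a set $X$, we colour $N[X]$ according to $\varphi$. In addition, for every vertex of $X$ and its neighbour of the other colour (if any), we colour a shortest monochromatic path of $\varphi$ to the corresponding root. This takes $O(|X|)$ steps, since $G$ is $P_{15}$-free. After fixing a set that contains $D$, both colour classes of the partial colouring are connected, and fixing further sets keeps them connected.

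Let $\Gamma$ be a connected component of $G-D$. We call $\Gamma$ \emph{long} if it contains an induced $P_{2t+6}$. This is only possible if $H=P_6+P_{2t+2}$. If $\Gamma$ is long, let $P^*$ be any induced $P_{2t+2}$ in $\Gamma$; then $G-N[P^*]$ is $P_6$-free. Otherwise, let $P^*$ be any single vertex of $\Gamma$. A region in $\Gamma$ is \emph{offending} if it is bad and, when $\Gamma$ is long, has a port in $N(P^*)$.

\begin{lemma}\label{l-main}
There is an absolute constant $k$ such that, for every $\Gamma$, some sequence of at most $k$ steps leads to a closed partial colouring that agrees with $\varphi$, colours $N[P^*]$, and has no offending region in $\Gamma$.
\end{lemma}

\begin{proof}
We fix $D\cup P^*$ and then proceed in rounds. In round $j$ we pick an offending region $K$, if there is one, and choose the following objects.
\begin{itemize}
\item A shortest path in the current red class from the red ports of $K$ to the red root. Call its first vertex $\rho$. We choose a blue path, with first vertex $\beta$, in the same way.
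\item A shortest path $Q=q_0\,q_1\dots$ in $\Gamma$ from $N(K)$ to $P^*$. Put $p=q_0$.
\item A $t$-leg $L(q)$ for every port $q$. Let $q^+$ be its last vertex if this is a port, and let $q^+=q$ otherwise. Put $\Pi=\{\rho,\rho^+,\beta,\beta^+,p,p^+,p^{++}\}$.
\item The set $W\subseteq K$ formed by the uncoloured vertices of the legs $L(q)$ for $q\in\Pi$, and the sets $W(q,q')$ from Lemma~\ref{l-frame} for all red $q\in\Pi$ and blue $q'\in\Pi$.
\end{itemize}
On each of the three shortest paths, only the first vertex has a neighbour in $K$. Let $X_j$ consist of $D$, $P^*$, these three paths, $W$, and all ports adjacent to $W$. By F1, $|X_j|$ is bounded by a constant. We end the round by fixing $X_j$. It suffices to bound the number of rounds by a constant.

List each $X_j$ as a sequence, beginning with $D$ and $P^*$ in a fixed order. The \emph{type} of a pair of rounds $i<j$ records all equalities and adjacencies among the entries of the two sequences. For every entry it also records its colour in $\varphi$, whether it was coloured at the start of its round, and its role in the objects above. The number of types is bounded. Suppose that there are sufficiently many rounds. By Ramsey's theorem, there is then a set of rounds, as large as we need, in which all pairs have the same type. We keep only these rounds and number them $1,2,\dots$.

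Write $x_j$ for the vertex at position $x$ in round $j$. We omit the index when a statement holds in all rounds. A position is \emph{constant} if $x_j$ does not depend on $j$. Otherwise $x_j$ does not belong to $X_i$ for $i\ne j$. The non-constant vertices of $X_j$ form the $j$-th \emph{petal}. The vertices of $D\cup P^*$ are constant.

\begin{claim}\label{c-out}
Let $x$ be a petal vertex with a neighbour $y$ that is constant or lies in another petal. Then $\varphi(x)=\varphi(y)$, and $x$ is coloured at the start of its round.
\end{claim}

\begin{claimproof}
Some vertex at the position of $y$ is adjacent to two vertices at the position of $x$. These two have the same colour, so $\varphi(x)=\varphi(y)$. If $y$ is constant or lies in an earlier petal, then $x_2$ has a neighbour in $X_1$. Otherwise $x_2$ is adjacent to $y_3$ and $y_4$. These have the same colour and are neighbours of $x_1$, so R1 applies to $x_2$ once $X_1$ is fixed. In both cases $x_2$ is coloured before round $2$, and the claim follows since all pairs have the same type.
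\end{claimproof}

The vertices of $W$ are uncoloured at the start of their round. So they are not constant, and they have no constant neighbours and no neighbours in other petals. In particular, the ports adjacent to $W$ are petal vertices. Moreover, no vertex of $G$ has neighbours in the sets $W$ of three rounds. Such a vertex would be coloured in the first of these rounds and fixed in the second, so its neighbour in the third would be coloured.

Later we will be given a set $X$ of at most $15$ arbitrary vertices. By the pigeonhole principle, we can keep at least eight rounds such that their petals are disjoint from $X$ and each vertex of $X$ is adjacent to the same positions in all of them. We then treat the vertices of $X$ as additional constants. They have no neighbours in $W$, and the equality $\varphi(x)=\varphi(y)$ of Claim~\ref{c-out} also holds for them. The next definitions and Claim~\ref{c-link} use nothing else about constants.

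Let $C$ be a set of constants. A non-constant position $x$ is \emph{$C$-exposed} if some $x_i$ has a neighbour in $C$ or in a petal other than the $i$-th. Call the first two and the last two petals \emph{spare}, and the others \emph{ordinary}.

Let $x$ be $C$-exposed and let $i\ne j$ be ordinary. Then $x_i$ and $x_j$ have a common neighbour in $C$ or in a spare petal. In the latter case we take it from the first or last petal if $x$ is red, and from one of the other two spare petals if $x$ is blue. The \emph{link} between $x_i$ and $x_j$ is the edge $x_ix_j$ if it exists, and the path through this common neighbour otherwise. Links are monochromatic by Claim~\ref{c-out}.

A \emph{$C$-access} of a port $q$ is an induced path in the petal from $q$ to a $C$-exposed vertex with two properties. All its vertices have the colour of $q$ at the start of the round, and only $q$ has a neighbour in $K$. It may consist of $q$ alone.

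\begin{claim}\label{c-link}
If no bichromatic edge has both ends in $C$, then $\Pi$ does not contain a red port and a blue port that both have a $C$-access.
\end{claim}

\begin{claimproof}
Suppose that it does. Let $T$ consist of these two ports and all $C$-exposed ports adjacent to $W$. Every port in $T$ has a $C$-access. By Lemma~\ref{l-frame} there is a $T$-frame whose uncoloured vertices lie in $W$; let $c,a,m$ be its parameters. Take $C$-accesses of its two ports, shortened so that only their last vertices $x$ (red) and $x'$ (blue) are $C$-exposed. No other vertex of the frame or the accesses is $C$-exposed, because the legs do not end in $T$.

By F2, each access together with the leg of its port is an induced path. We call these the red and the blue \emph{branch}. They have at least $c+1$ and $a+1$ vertices, respectively.

Consider the copies of these paths in the ordinary petals, together with red and blue links. Only the copies of $x$ and $x'$ have neighbours in other petals or in $C$. By Claim~\ref{c-out} and the assumption on $C$, a red and a blue vertex among all these can be adjacent only if they lie in the same petal. It follows that the paths constructed below are induced.

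Join two red branches by a link, and join two blue branches from two further petals by a link. This gives an induced $P_{2c+2}+P_{2a+2}$. Since $a,c\ge2$ and $a+c\ge2t$, it contains $P_6+P_{2t+2}$.

Next, use three petals. Take the red branch in the first and the blue branch in the third. In the second, take an induced path from $x$ to $x'$ within the two accesses and the bridge. Join these three paths by a red link and a blue link. If there is no edge between the two accesses, the resulting path has at least $(c+1)+(m+2)+(a+1)$ vertices. If there is such an edge, its ends are not ports by F2. Then both accesses have at least two vertices, and the path has at least $(c+2)+2+(a+2)$ vertices. In both cases it contains $P_{2t+6}$.

So $G$ contains both candidates for $H$, a contradiction.
\end{claimproof}

Let $g$ be the first constant vertex on $Q$. Note that $g\in\Gamma$.

\begin{claim}\label{c-strong}
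One of $p$ and $p^+$ has a $\{g\}$-access.
\end{claim}

\begin{claimproof}
Let $q_d$ be the first $\{g\}$-exposed vertex of $Q$. If $d\le1$, then $q_0\dots q_d$ is a $\{g\}$-access by Claim~\ref{c-out} and F2. So let $d\ge2$. Then $K$ has no port in $N(P^*)$, and hence $\Gamma$ is not long. We may also assume that $p^+$ is not $\{g\}$-exposed.

Consider the path $q_d\dots q_0$ followed by $L(p)$. Since $Q$ is a shortest path from $N(K)$, its only possible chord is $q_1p^+$ with $p^+\ne p$. Suppose that this chord exists. Then $q_1$ is adjacent to ports of both colours, so it is uncoloured by F2. By F1, $q_2$ is uncoloured too, and thus $d\ge3$ by Claim~\ref{c-out}. In this case we remove $p^+$ from the path.

In either case we have an induced path on at least $t+3$ vertices in which only the end $q_d$ is $\{g\}$-exposed. Two copies and a link give an induced path on at least $2t+6$ vertices. This path contains no vertex of $D$, so it lies in $\Gamma$. But $\Gamma$ is not long, a contradiction.
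\end{claimproof}

Let $\pi\in\{p,p^+\}$ be the port given by Claim~\ref{c-strong}. By symmetry, we may assume that it is blue. Let $h'$ be the first constant vertex on the path from $\rho$ to the red root. The part of this path before $h'$ is an $\{h'\}$-access of $\rho$ that ends in a neighbour of $h'$. Put $h=g$. Claim~\ref{c-link} for $C=\{h,h'\}$ shows that $hh'$ is a bichromatic edge. For $C=\{h'\}$ it shows that the access of $\pi$ ends in a neighbour of $h$.

We prove that $hh'$ is heavy. Let $X$ be a set of at most $15$ vertices with $h,h'\notin X$, and treat its vertices as constants. Shorten the access of $\rho$ so that only its last vertex is adjacent to $h'$. Then $h'$, this access and $L(\rho)$ form an induced path in which $h'$ is followed by at least $t+1$ petal vertices. Suppose that some $x\in X$ is adjacent to one of these petal vertices. That vertex is not in $W$, so there are two cases.
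\begin{itemize}
\item It lies on the access. Then $x$ is red. As $x\neq h'$, it is not adjacent to $h$. The ports $\rho$ and $\pi$ contradict Claim~\ref{c-link} for $C=\{x,h\}$.
\item It is the blue port $\rho^+$. Then $x$ is blue. As $x\ne h$, it is not adjacent to $h'$. The ports $\rho$ and $\rho^+$ contradict Claim~\ref{c-link} for $C=\{h',x\}$.
\end{itemize}
So $h'$ has an arm avoiding $X$. The same argument with $\pi$ and $\pi^+\in\Pi$ gives such an arm at $h$. Thus $hh'$ is heavy and $h\in D$. This contradicts $h=g\in\Gamma$.
\end{proof}

If $\Gamma$ is not long, Lemma~\ref{l-main} leaves no bad region in $\Gamma$. The next lemma is only needed when $H$ is disconnected. A port of a union $Y$ of regions is \emph{shared} if it has an uncoloured neighbour outside $Y$. We call $Y$ a \emph{block} if $G[N[Y]]$ is $P_6$-free and $Y$ has at most two shared ports.

\begin{lemma}\label{l-blocks}
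Let $\Gamma$ be long. Consider a closed partial colouring as in Lemma~\ref{l-main}, and colour every region that is not two-sided with the colour of its ports. Then we can find in polynomial time pairwise disjoint blocks in $\Gamma$ that contain all bad regions of $\Gamma$.
\end{lemma}

\begin{proof}
The additional colouring keeps the partial colouring closed and does not affect the two-sided regions. Let $C$ be a connected component of $\Gamma-N[P^*]$ that contains a bad region. Recall that $C$ is $P_6$-free. A region in $C$ is \emph{outer} if it has a port in $N(P^*)$. Outer regions are easy, and all other regions in $C$ have all their ports in $C$.

\begin{claim}\label{c-outer}
In an outer region, only one vertex has a port.
\end{claim}

\begin{claimproof}
For $t=2$ this is the definition of an easy region. Let $t=3$, and let $K$ be a bad region in $C$. We show that every other region in $C$ is a single vertex.

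Suppose that another region contains an edge, and let $A$ be the component of $C-N[K]$ containing this region. Let $q$ be any port of $K$ with a neighbour in $A$. By F3, $q$ is not adjacent to all of $A$. So $A$ has an edge $ww'$ such that $q$ is adjacent to $w$ but not to $w'$. As $C$ is $P_6$-free, $q$ is shallow.

Since E1 fails, $q$ has a $3$-leg ending in a port $r$ that has a $4$-leg. Then $r$ is not shallow, so by what we just showed it has no neighbour in $A$. Now $w'\,w$ followed by this $3$-leg is an induced $P_6$, a contradiction.
\end{claimproof}

So an outer region has at most one port in $C$. We call such ports \emph{marked}. For each marked port we choose a neighbour in an outer region, its \emph{tag}. The tag of $p$ has no coloured neighbour in $C$ except $p$, and the other vertices of its region have no coloured neighbours at all. Distinct marked ports have non-adjacent tags.

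\begin{claim}\label{c-three}
Let $K$ be a bad region in $C$ with distinct ports $p_1,p_2,p_3$. There is no independent set $\{z_1,z_2,z_3\}\subseteq C\setminus N[K]$ such that, for each $i$, the only port of $K$ adjacent to $z_i$ is $p_i$.
\end{claim}

\begin{claimproof}
Suppose that there is. If $p_i$ and $p_j$ have the same colour, then they are adjacent. Otherwise a shortest path between them through $K$, which has at least two internal vertices by F1, would contain an induced $P_6$ once extended by $z_i$ and $z_j$. Say that $p_1$ and $p_2$ are blue.

Let $p_3$ be red, and take a bridge from $p_3$ to $p_1$. If it has at least two internal vertices, then adding $z_3$ and $z_1$ gives an induced $P_6$. If it has only one internal vertex $x$, then $z_3\,p_3\,x\,p_1\,p_2\,z_2$ is an induced $P_6$.

Let $p_3$ be blue. It suffices to find $i\ne j$ and a $3$-leg $p_i\,v_1v_2v_3$ such that $p_j$ is adjacent to none of $v_1,v_2,v_3$. Then $z_j\,p_j\,p_i\,v_1v_2v_3$ is an induced $P_6$. Let $S_i=N(p_i)\cap K$. Take a shortest path through $K$ from a red port $\rho$ to $S_1\cup S_2\cup S_3$, and say that it ends in $x\in S_1$. If it has at least three vertices, its last three give the leg. So let $\rho$ be adjacent to $x$. Take a shortest path in $K$ from $x$ to $S_2\cup S_3$, and say that it ends in $x'\in S_2$. If it has at least three vertices, its last three give the leg. Otherwise $p_2\,x'\,x\,\rho$ is the leg.
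\end{claimproof}

If $C$ has at most two marked ports, the regions in $C$ that are not outer form one block, and we are done. So assume that $C$ has at least three. A \emph{piece} is a connected component of $C-b$, for a coloured vertex $b\in C$, that contains at most one marked port.

\begin{claim}\label{c-piece}
Every bad region $K$ in $C$ with at least three ports lies in a piece.
\end{claim}

\begin{claimproof}
Call a port of $K$ \emph{dull} if it has no $3$-leg. If $b$ is dull, then by Observation~\ref{o-shallow} every port of the other colour has all its neighbours in $K$ inside $N(b)$. By F1, it follows that two dull ports cannot have the same colour. It also follows that two dull ports of different colours would be the only ports of $K$. So $K$ has at most one dull port.

By Claim~\ref{c-three}, some marked port is not in $N(K)$. Let $p$ be any such port and let $z$ be its tag. Consider an induced path in $C$ from $p$ to a port $q$ of $K$ that has no other vertex in $N[K]$. If it has an internal vertex, then $z$, this path and an inner $2$-leg of $q$ contain an induced $P_6$. So $p$ is adjacent to $q$, and they have the same colour by F2. Moreover, $q$ is dull, as otherwise $z\,p$ followed by a $3$-leg of $q$ is an induced $P_6$.

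Hence $K$ has a unique dull port $b$. Every marked port outside $N(K)$ is adjacent to $b$ and is separated from $K$ by $b$. So the component $A$ of $C-b$ containing $K$ has no marked port outside $N(K)$. Suppose that $A$ contains two marked ports $p_1,p_2$, with tags $z_1,z_2$. Then $p_3=b$ and $z_3=p$ contradict Claim~\ref{c-three}. Therefore $A$ is a piece.
\end{claimproof}

Let $A_1$ and $A_2$ be intersecting pieces, defined by $b_1$ and $b_2$. If $b_2\notin A_1$, then $A_1\subseteq A_2$, and similarly with the indices exchanged. If $b_2\in A_1$ and $b_1\in A_2$, then $A_1\cup A_2=C$, which is impossible as $C$ has three marked ports. Thus the maximal pieces are pairwise disjoint.

In each maximal piece, the regions that are not outer form a block. Its shared ports can only be the vertex $b$ defining the piece and one marked port. By Claim~\ref{c-piece}, every bad region outside these blocks has only two ports, and so it is a block by itself.
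\end{proof}

We now describe the algorithm.

\begin{proof}[Proof of Theorem~\ref{t-poly}]
We branch over all choices of one, two or three disjoint bichromatic edges, and let $D$ be the set of their ends. This determines the colours on $N[D]$. The connected components $\Gamma$ of $G-D$ can then be coloured independently of each other.

For each $\Gamma$ we choose $P^*$ and branch over all sequences of at most $k$ steps, with $k$ as in Lemma~\ref{l-main}. We discard a branch if $N[P^*]$ is not coloured or $\Gamma$ has an offending region. If $t=3$ and the edges leaving some region form a matching, we return this matching cut. Otherwise we colour the regions that are not two-sided. If $\Gamma$ is long, we compute the blocks of Lemma~\ref{l-blocks}, and we discard the branch if this fails.

The blocks and the remaining regions of $\Gamma$, which are easy, are the \emph{parts}. A valid extension to $\Gamma$ is the same as a choice of admissible colourings of the parts in which no port is used by two parts.

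\medskip\noindent\textbf{Case 1.} $t=3$.\\
For every part $Y$ and each of its shared ports $p$, we introduce a variable $x_{Y,p}$, meaning that $Y$ may use $p$. We add the clause $\neg x_{Y,p}\vee\neg x_{Y',p}$ for any two distinct parts $Y,Y'$ with port $p$. We add the clause $\bigvee_{p\in F}x_{Y,p}$ for every minimal blocking set $F$ of $Y$ that consists of shared ports. The formula is satisfiable if and only if a valid extension exists.

Each such set $F$ has at most two elements, by Lemma~\ref{l-easy}(ii) or by the definition of a block. We find these sets with Lemmas~\ref{l-p6} and~\ref{l-easy}(i). Then we solve the 2-SAT instance and use the same lemmas to colour the parts.

\medskip\noindent\textbf{Case 2.} $t=2$.\\
Now every part $Y$ has at most two shared ports. For a set $S$ of them, let $f_Y(S)$ be the minimum value of an admissible colouring of $Y$ that uses no shared port outside $S$. Put $f_Y(S)=n$ if there is no such colouring; this exceeds the value of every valid colouring of $G$. For a block we compute $f_Y$ by Lemma~\ref{l-p6}. An easy region always uses one of its two ports, and it can use either one with value $1$ by being monochromatic.

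Let $g_Y(S)=f_Y(\varnothing)-f_Y(S)$. We must assign disjoint sets $S_Y$ of shared ports to the parts so as to maximise $\sum_Y g_Y(S_Y)$. We build a weighted multigraph on the shared ports and some new vertices. For each part $Y$ and shared port $p$ of $Y$, join $p$ to a new vertex $w_{Y,p}$ by an edge of weight $g_Y(\{p\})$. If $Y$ has two shared ports $p$ and $q$, add an edge $pq$ of weight $g_Y(\{p,q\})$. In addition, identify $w_{Y,p}$ with $w_{Y,q}$ if $g_Y(\{p\})+g_Y(\{q\})>g_Y(\{p,q\})$.

Every assignment gives a matching whose weight equals its gain. Every matching gives an assignment whose gain is at least its weight. So a maximum weight matching~\cite{Ed65} yields a valid extension of minimum value, if a valid extension exists.

\medskip
For each $\Gamma$, we keep the best colouring found that is valid on $G[\Gamma\cup D]$. If every $\Gamma$ has one, their union is a valid colouring of $G$ that uses both colours. We output the best such union over all choices of $D$, or report that there is no matching cut.

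Every output is a matching cut. Conversely, suppose that $\varphi$ exists. By Lemma~\ref{l-heavy}, we consider the corresponding set $D$. By Lemmas~\ref{l-main} and~\ref{l-blocks}, for each $\Gamma$ some branch agrees with $\varphi$ after its steps and is not discarded. So we find a matching cut, and for $t=2$ its size is at most the value of $\varphi$. There are polynomially many branches, and each takes polynomial time.
\end{proof}

\section{Hardness Results}

We reduce from 3-SAT. Like Le and Le~\cite{LL23}, we keep induced paths short by attaching all gadgets to two cliques, and we represent truth values by further cliques. The improvement comes from a smaller clause gadget.

\begin{theorem}\label{t-hard}
\mc{} is \NP-complete for $(P_{13},2P_7)$-free graphs and for $(3P_4,P_4+P_9)$-free graphs.
\end{theorem}

\begin{proof}
Given a formula with three literals in each clause, we build a graph $G_1$. Start with cliques $R$ and $B$, and a clique $X_\ell$ for every literal $\ell$, each on three vertices. These sets remain cliques when we add vertices to them.

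For each variable $v$, add a vertex $r_v$ to $R$ and a vertex $b_v$ to $B$. Make one vertex of $X_v$ and one vertex of $X_{\neg v}$ adjacent to both $r_v$ and $b_v$.

For each clause $\ell_0\vee\ell_1\vee\ell_2$, add a vertex $b$ to $B$ and vertices $r_0,r_1,r_2$ to $R$. Add five further vertices $y,y',x,z_1,z_2$ and the edges
\[
yz_1,\quad yz_2,\quad yx,\quad xy',\qquad by,\quad by',\qquad r_0x,\quad r_1z_1,\quad r_2z_2 .
\]
Join $b$ to a new vertex of $X_{\neg\ell_0}$. For $i=1,2$, join $r_i$ to a new vertex of $X_{\ell_i}$.

The graph $G_2$ is obtained from $G_1$ by adding the vertex $y'$ of every clause to the clique $B$. We show that each of the two graphs has a matching cut if and only if the formula is satisfiable.

Consider a valid colouring that uses both colours. All the cliques are monochromatic. Suppose that $R$ and $B$ are both red. Then every $X_\ell$ has a vertex with two red neighbours, so it is red. If a vertex $y$ were blue, then $x$ would be blue because $b$ is red, and $y'$ would be blue because $r_0$ is red. Then $b$ would have two blue neighbours. So $y$ is red, and in turn $z_1,z_2,x,y'$ are red. This leaves no blue vertex, a contradiction.

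Hence we may assume that $R$ is red and $B$ is blue. The vertices $r_v$ and $b_v$ force $X_v$ and $X_{\neg v}$ to have different colours. Make $\ell$ true if $X_\ell$ is red, and consider a clause. If $y$ is red, then the neighbour of $b$ in $X_{\neg\ell_0}$ is blue, so $\ell_0$ is true. If $y$ is blue, then some $z_i$ is blue. The neighbour of $r_i$ in $X_{\ell_i}$ is then red, so $\ell_i$ is true.

Conversely, take a satisfying assignment. Colour $R$ red and $B$ blue, and colour $X_\ell$ red exactly if $\ell$ is true. Consider a clause. If $\ell_0$ is true, colour $y,x,z_1,z_2$ red and $y'$ blue. Otherwise choose a true literal $\ell_i$, colour $y,y',x,z_i$ blue, and colour $z_{3-i}$ red. This colouring is valid in both graphs.

It remains to exclude the induced subgraphs. An induced path meets each of $R$ and $B$ in at most two vertices, and these are consecutive.

The graph $G_1-(R\cup B)$ is $P_5$-free. An induced path of $G_1$ that starts in $B$ and otherwise avoids $R\cup B$ has at most two further vertices. So an induced path that avoids $R$ has at most $6$ vertices, and $G_1$ is $2P_7$-free. An induced path that avoids $B$ has at most $4+2+4$ vertices. One that meets both cliques has at most $4+2+2+2+2=12$ vertices. So $G_1$ is $P_{13}$-free.

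The graph $G_2-(R\cup B)$ is a disjoint union of cliques and stars, so it is $P_4$-free. Hence every induced $P_4$ of $G_2$ meets $R$ or $B$. Every induced $P_9$ meets both, as $3+2+3<9$. Therefore $G_2$ is $3P_4$-free and $(P_4+P_9)$-free.
\end{proof}

\section{Conclusion}

Our results and those quoted in Theorems~\ref{t-add} and~\ref{t-3p3} give the following two dichotomies.

\begin{theorem}\label{t-dich-min}
Let $H$ be a linear forest. \minmc{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\subseteq_i sP_2+P_{10}$ or $H\subseteq_i sP_2+2P_6$ for some $s\ge0$;
\item \NP-hard otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
The first part follows from Theorems~\ref{t-add} and~\ref{t-poly}. By Theorem~\ref{t-3p3}, the problem is \NP-hard unless $H$ is $3P_3$-free. In that case $H$ has at most two components with three or more vertices. If there is one, it has at most $10$ vertices. If there are two, each has at most $6$ vertices.
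\end{proof}

\begin{theorem}\label{t-dich-mc}
Let $H$ be a linear forest. \mc{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\subseteq_i sP_3+P_{12}$ or $H\subseteq_i sP_3+P_6+P_8$ for some $s\ge0$;
\item \NP-complete otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
The first part follows from Theorems~\ref{t-add} and~\ref{t-poly}. By Theorem~\ref{t-hard}, the problem is \NP-complete unless $H$ is $(3P_4,P_{13},P_4+P_9,2P_7)$-free. In that case $H$ has at most two components with four or more vertices. If there is one, it has at most $12$ vertices. If there are two, the larger has at most $8$ vertices and the smaller at most $6$.
\end{proof}

\begin{corollary}
On $P_r$-free graphs, \minmc{} is polynomial-time solvable if $r\le10$ and \NP-hard if $r\ge11$, while \mc{} is polynomial-time solvable if $r\le12$ and \NP-complete if $r\ge13$.
\end{corollary}

We have not classified all graphs $H$. For both problems, every case that is still open has a subdivided claw as a connected component of $H$. Our argument relies on a bound on the length of induced paths, and these cases do not provide one. Further, the constant in Lemma~\ref{l-main} comes from Ramsey's theorem, so the degree of our running time is very large. It would be interesting to obtain the same classification with algorithms of small degree.

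\end{document}
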